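\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nab}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An energy proof of the integral breakdown criterion]
{An energy proof of the integral breakdown criterion for Einstein vacuum
equations in CMC gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{\bf Introduction}

Consider a smooth, globally hyperbolic solution $(\bM,\bg)$ of the Einstein
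vacuum equations
$$
\mathbf{Ric}(\bg)=0
$$
in dimension $3+1$, containing a closed Cauchy surface $\Sigma_0$ of constant
mean curvature (CMC) $t_0<0$. This surface is a leaf of a local CMC foliation.
The CMC conjecture predicts that the foliation persists over the whole
admissible range of the mean curvature. A breakdown criterion names a quantity
which has to diverge if the foliation stops earlier.

Fix $t_*\in(t_0,0)$ and let $\M_*=\bigcup_{t_0\le t<t_*}\Sigma_t$ be a region
foliated by closed hypersurfaces $\Sigma_t$ of mean curvature $t$, with
$\Sigma_{t_0}=\Sigma_0$ and $t$ increasing to the future. Write $\bT$ for the
future unit normal, $n>0$ for the lapse, $g$ for the induced metric and
$k(X,Y)=-\bg(\mathbf{D}_X\bT,Y)$ for the second fundamental form. The connection,
Ricci tensor and scalar curvature of $g$ are $\nab$, $\Ric=(R_{ij})$ and $R$.
The flow lines of $\bT$ identify $\M_*$ with $[t_0,t_*)\times\Sigma$, where
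$\Sigma$ is a closed $3$-manifold. Then $\bg=-n^2dt^2+g$, and the field
equations read
\begin{align}
&\p_t g_{ij}=-2nk_{ij},\label{dtg}\\
&\p_t k_{ij}=-\nab_i\nab_j n+n\left(R_{ij}+t\,k_{ij}-2k_{ia}k^a_j\right),\label{dtk}\\
&\Tr k=t,\qquad \dv k=0,\qquad R=|k|^2-t^2,\label{con}\\
&-\Delta n+|k|^2n=1.\label{lapse}
\end{align}

Anderson \cite{And} proved that the foliation continues as long as the
space-time curvature $\bR$ stays bounded. Klainerman and Rodnianski \cite{KR}
showed that it is enough to bound $k$ and $\nab\log n$. Their theorem was carried
over to matter fields by Shao \cite{Shao}. Parlongue \cite{Par} treated
asymptotically flat maximal foliations, assuming a lower bound on $n$ and square
integrability in time of the sup norms of $k$ and $\nab\log n$. Wang \cite{W1}
reached the scale invariant exponent with the following result, of which we give
a short new proof.

\begin{theorem}[Main theorem]\label{main}
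Let $\M_*$ be as above, with $t_*<0$, and suppose that
\begin{equation}\tag{{\bf A}}\label{A}
\mathcal{K}_0:=\int_{t_0}^{t_*}\left(\|k\|_{L^\infty(\Sigma_t)}
+\|\nab\log n\|_{L^\infty(\Sigma_t)}\right)dt<\infty .
\end{equation}
Then, for some $\epsilon>0$, $\bg$ extends to a smooth, globally hyperbolic
vacuum metric $-n^2dt^2+g$ on $[t_0,t_*+\epsilon)\times\Sigma$ in which every
slice $\Sigma_t$ has constant mean curvature $t$.
\end{theorem}

Let us recall how the earlier proofs go. The Bel--Robinson energy bounds $\bR$ in
$L^2$. In the energy estimate for $\mathbf{D}\bR$ there are terms quadratic in
the curvature, and in \cite{KR,W1} these are bounded through
$\|\bR\|_{L^\infty}$. That norm is recovered from a Kirchhoff--Sobolev parametrix
\cite{KRsob}, which calls for control of null cones with finite curvature flux
\cite{KRflux} and of their radius of injectivity \cite{KRrad}. Under \eqref{A}
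the lower bound on this radius is a separate theorem of \cite{W1}. It needs a
second parametrix, for $k$, together with the companion paper \cite{W2}. Vazquez
and Mondal \cite{VM} reproved the criterion of \cite{KR} with a different
representation formula, again relying on injectivity radius estimates. For
maximal foliations there is also the much deeper bounded $L^2$ curvature theorem
\cite{KRS}.

We show that the energy estimate for one derivative of the curvature closes by
itself, with no pointwise bound on the curvature.

\begin{theorem}\label{key}
If \eqref{A} holds, then
$$
\sup_{t_0\le t<t_*}\left(\|k\|_{H^2(\Sigma_t)}+\|\Ric\|_{H^1(\Sigma_t)}\right)<\infty .
$$
\end{theorem}

Theorem \ref{main} follows from this by linear estimates and the classical local
existence theorem. Null cones play no part in the argument. In particular, we
neither use nor reprove the injectivity radius theorem of \cite{W1}.

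Here is the idea behind Theorem \ref{key}. To leading order, $\p_tk=n\Ric$ and
$\p_t\Ric=n\Delta k$, which suggests the energy $\int|\Delta k|^2+|\nab\Ric|^2$.
Its time derivative contains two integrals which are not directly controlled by
\eqref{A}. Both are contractions of $n\,\nab k\otimes\Ric\otimes\nab\Ric$. In the
first, $\dv k=0$ allows us to move the derivative off $k$. The second is, up to
harmless terms, a multiple of $\int n\langle\Delta k,\Ric^2\rangle$. Since
$n\Delta k$ is the leading part of $\p_t\Ric$, this is a time derivative, and it
can be put into the energy. We are thus led to
\begin{equation}\label{E}
\E(t):=\int_{\Sigma_t}\left(|\Delta k|^2+|\nab\Ric|^2-\frac43\Tr(\Ric^3)\right).
\end{equation}
Once $\Ric$ is bounded in $L^2$, the cubic term is of lower order, however large
the data may be. Gronwall's inequality then applies to $\E$.

Several ingredients are known. The hyperbolic equation for $k$ goes back to
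Choquet-Bruhat and Ruggeri \cite{CBR} and Choquet-Bruhat and York \cite{CBY}.
Wang \cite{W1} uses its lowest order energy to bound the flux of $k$, and Mondal
\cite{Mon} works with the trace-free parts of $k$ and $\Ric$ in the present
gauge. The Sobolev inequalities and the $L^2$ curvature bound below appear in
\cite{KR,W1}; we include their short proofs. Cancelling a bad term by a lower
order correction is the modified energy method of dispersive equations, see for
instance \cite{HITW,OV}. What we believe to be new is the functional \eqref{E}
and the fact that it closes under \eqref{A}. Apart from standard Sobolev and
elliptic theory, the only result we quote in the proof is local existence for
smooth data.

Section \ref{pre} fixes the notation and proves some calculus inequalities, and
Section \ref{ell} applies them to the lapse. In Section \ref{sys} we derive the
system for $\nab k$ and $\Ric$ and bound these tensors in $L^2$. Theorem
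\ref{key} is proved in Section \ref{mod}, and Theorem \ref{main} in Section
\ref{fin}.

\section{\bf Preliminaries}\label{pre}

We assume \eqref{A} from now on. Norms and integrals are taken on $\Sigma_t$ with
respect to $g(t)$, and $\|F\|_{H^m}=\sum_{j\le m}\|\nab^jF\|_{L^2}$. Constants,
including those implied by $\les$, never depend on $t$. They may depend on $t_0$,
$t_*$, $\mathcal{K}_0$, the data on $\Sigma_0$, and the ranks and orders of
differentiation involved. We set
$$
\pi:=(k,\nab n),\qquad U:=(\nab k,\Ric),\qquad \Lambda(t):=1+\|\pi\|_{L^\infty}.
$$
Evaluating \eqref{lapse} at a maximum point of $n$ and using $|k|^2\ge t^2/3$, we
get $n\le 3/t_*^2$. Hence $|\nab n|\les|\nab\log n|$, and
\begin{equation}\label{Lam}
0<n\les1,\qquad \int_{t_0}^{t_*}\Lambda\,dt\les 1 .
\end{equation}
This is the only use we make of \eqref{A}.

\subsection{\bf Commutation formulas}

Repeated indices are contracted with $g$. The symbol $F*F'$ stands for a linear
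combination, with constant coefficients, of tensors obtained from $F\otimes F'$
by permuting indices, contracting and tensoring with $g$. By \eqref{con}, a factor
$t$ may be counted as a factor $k$, and a factor $R$ either as $\Ric$ or as $k*k$.

In dimension three the curvature tensor is
\begin{equation}\label{riem}
R_{iajb}=R_{ij}g_{ab}+R_{ab}g_{ij}-R_{ib}g_{aj}-R_{aj}g_{ib}
-\tfrac12R\,(g_{ij}g_{ab}-g_{ib}g_{aj}),
\end{equation}
so $[\nab_a,\nab_b]F=\Ric*F$ for every tensor $F$. By \eqref{dtg}, the time
derivative of the Christoffel symbols is
\begin{equation}\label{Gam}
\dot\Gamma^b_{ai}=-n\left(\nab_ak_{ib}+\nab_ik_{ab}-\nab_bk_{ai}\right)+\nab n*k,
\end{equation}
and $[\p_t,\nab]F=\dot\Gamma*F=\nab(nk)*F$. Iterating these two rules gives
\begin{equation}\label{comm}
\begin{aligned}
{}[\nab^m,\nab_a]F&=\sum_{i+j=m-1}\nab^i\Ric*\nab^jF,\\
[\nab^m,\Delta]F&=\sum_{i+j=m}\nab^i\Ric*\nab^jF,\\
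[\p_t,\nab^m]F&=\sum_{i+j=m,\ i\ge1}\nab^i(nk)*\nab^jF .
\end{aligned}
\end{equation}

\subsection{\bf Sobolev and Bochner inequalities}

By \eqref{dtg} we have $|\p_t\log g(X,X)|\les\Lambda$ for each fixed vector
$X\neq0$. So \eqref{Lam} yields
\begin{equation}\label{equiv}
C^{-1}g(t_0)\le g(t)\le Cg(t_0).
\end{equation}
In particular the volume of $\Sigma_t$ is bounded.

\begin{lemma}\label{sob}
Every smooth tensor field $F$ on $\Sigma_t$ satisfies
\begin{align}
\|F\|_{L^6}&\les\|F\|_{H^1},\qquad
\|F\|_{L^\infty}\les\|F\|_{H^1}^{1/4}\|F\|_{H^2}^{3/4},\label{S}\\
\|\nab F\|_{L^4}^2&\les\|F\|_{L^\infty}\|\nab^2F\|_{L^2},\label{GN}\\
\|\nab^2F\|_{L^2}&\les\|\Delta F\|_{L^2}+\|\Ric\|_{L^2}\|F\|_{L^\infty}.\label{B}
\end{align}
\end{lemma}

\begin{proof}
For scalar functions, the embeddings $H^1\subset L^6$ and
$W^{1,4}\subset L^\infty$ do not involve the connection, so by \eqref{equiv} they
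hold uniformly in $t$. Apply them to $|F|$, noting that
$|\nab|F||\le|\nab F|$. Together with
$\|\cdot\|_{L^4}\le\|\cdot\|_{L^2}^{1/4}\|\cdot\|_{L^6}^{3/4}$, used for $F$ and
$\nab F$, this gives \eqref{S}.

One integration by parts gives $\int|\nab F|^4\les\int|F||\nab^2F||\nab F|^2$,
and \eqref{GN} follows by H\"older's inequality.

Finally, commuting derivatives and integrating by parts twice,
\begin{align*}
\int|\nab^2F|^2
&=\int\langle\nab_b\nab_aF,\nab_a\nab_bF\rangle+\int\Ric*F*\nab^2F\\
&=\int|\Delta F|^2+\int\left(\Ric*\nab F*\nab F+\Ric*F*\nab^2F\right).
\end{align*}
By \eqref{GN} the last integral is
$\les\|\Ric\|_{L^2}\|F\|_{L^\infty}\|\nab^2F\|_{L^2}$. Young's inequality gives
\eqref{B}.
\end{proof}

\begin{lemma}\label{prod}
If $m\ge2$ and $i+j\le l\le m$, then
$$
\|\nab^iF*\nab^jF'\|_{L^2}\les\|F\|_{H^l}\|F'\|_{H^m}.
$$
In particular, $\|F*F'\|_{H^m}\les\|F\|_{H^m}\|F'\|_{H^m}$.
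\end{lemma}

\begin{proof}
We use \eqref{S}. If $j\le m-2$, put $\nab^jF'$ in $L^\infty$. If $j=m-1$, then
$i\le l-1$, and we put both factors in $L^4$. If $j=m$, then $i=0$ and $l=m$, and
we put $F$ in $L^\infty$.
\end{proof}

\section{\bf Elliptic estimates for the lapse}\label{ell}

Throughout, the letter $G$ denotes any tensor of the form
\begin{equation}\label{G}
G=nk*\nab k+\nab n*k*k+\nab n*\Ric .
\end{equation}
Since $\Delta\nab_in=\nab_i\Delta n+R_{ij}\nab_jn$, equation \eqref{lapse} gives
\begin{equation}\label{dn}
\Delta\nab n=G .
\end{equation}

\begin{lemma}\label{nest}
On each $\Sigma_t$,
$$
\|k\|_{L^4}^2+\|n\|_{H^2}\les1+\|U\|_{L^2},\qquad
\|G\|_{L^2}+\|\nab^3n\|_{L^2}\les\Lambda\left(1+\|U\|_{L^2}\right).
$$
\end{lemma}

\begin{proof}
The bound on $k$ follows from $|k|^2=R+t^2$, and it implies the bound on $G$.
Testing \eqref{lapse} against $n$ gives $\int|\nab n|^2\le\int n\les1$. Now apply
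\eqref{B} to $F=n$ and to $F=\nab n$, using \eqref{lapse} and \eqref{dn}:
\begin{align*}
\|\nab^2n\|_{L^2}&\les1+\|k\|_{L^4}^2+\|\Ric\|_{L^2},\\
\|\nab^3n\|_{L^2}&\les\|G\|_{L^2}+\Lambda\|\Ric\|_{L^2}.\qedhere
\end{align*}
\end{proof}

\section{\bf The hyperbolic system for $\nab k$ and $\Ric$}\label{sys}

\begin{proposition}\label{system}
We have
\begin{align}
\p_t\nab k&=n\nab\Ric-\nab^3n+G,\label{s1}\\
\p_t\Ric&=n\Delta k+Z,\label{s2}
\end{align}
where
\begin{equation}\label{Z}
\begin{aligned}
Z_{ij}={}&n\left(-3k_{ib}R_{bj}-3k_{jb}R_{bi}+2\langle k,\Ric\rangle g_{ij}
+2tR_{ij}+R(k_{ij}-tg_{ij})\right)\\
&+\nab n*\nab k+\nab^2n*k .
\end{aligned}
\end{equation}
In particular, $|Z|\les|\pi|\left(|\nab\pi|+|\Ric|\right)$.
\end{proposition}

\begin{proof}
Equation \eqref{s1} follows from $\p_t\nab k=\nab\p_tk+\nab(nk)*k$ and
\eqref{dtk}. Next, insert \eqref{Gam} in
$\p_tR_{ij}=\nab_a\dot\Gamma^a_{ij}-\nab_i\dot\Gamma^a_{aj}$. As $\nab\Tr k=0$,
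we obtain
$$
\p_tR_{ij}=n\left(\Delta k_{ij}-\nab_a\nab_ik_{aj}-\nab_a\nab_jk_{ai}\right)
+\nab n*\nab k+\nab^2n*k .
$$
By $\dv k=0$, the Ricci identity and \eqref{riem},
\begin{align*}
\nab_a\nab_ik_{aj}&=R_{ia}k_{aj}-R_{iajb}k_{ab}\\
&=2k_{jb}R_{bi}+k_{ib}R_{bj}-\langle k,\Ric\rangle g_{ij}-tR_{ij}
-\tfrac12R(k_{ij}-tg_{ij}).
\end{align*}
Adding the same identity with $i$ and $j$ exchanged gives \eqref{s2}.
\end{proof}

All our energy estimates are instances of the next lemma. In it, $V=(V_{aI})$ has
one more index than $W=(W_I)$, and $(\dv V)_I=\nab_aV_{aI}$.

\begin{lemma}\label{energy}
If $\p_tV=n\nab W+P$ and $\p_tW=n\dv V+Q$, then
$$
\left|\frac12\frac{d}{dt}\int\left(|V|^2+|W|^2\right)
-\int\left(\langle V,P\rangle+\langle W,Q\rangle\right)\right|
\les\Lambda\int\left(|V|^2+|W|^2\right).
$$
\end{lemma}

\begin{proof}
The time derivatives of $g^{-1}$ and of the volume form contribute terms bounded
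by $C|nk|(|V|^2+|W|^2)$. The principal terms add up to
$\int n\nab_a(V_{aI}W_I)=-\int\nab_an\,V_{aI}W_I$.
\end{proof}

\begin{proposition}\label{zero}
On each $\Sigma_t$,
\begin{equation}\label{L2}
\|\pi\|_{H^1}+\|\Ric\|_{L^2}\les1,\qquad \|\nab^2n\|_{H^1}\les\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Take $V=\nab k$ and $W=\Ric$ in Lemma \ref{energy}. By Lemma \ref{nest}, the
sources $-\nab^3n+G$ and $Z$ have $L^2$ norm $\les\Lambda(1+\|U\|_{L^2})$. Hence
$$
\frac{d}{dt}\|U\|_{L^2}^2\les\Lambda\left(1+\|U\|_{L^2}^2\right).
$$
By \eqref{Lam} and Gronwall's inequality, $\|U\|_{L^2}\les1$. Now \eqref{L2}
follows from Lemma \ref{nest}.
\end{proof}

\section{\bf The modified energy: proof of Theorem \ref{key}}\label{mod}

\subsection{\bf Error terms}

Put
$$
\Psi:=(\nab\pi,\Ric),\qquad Y(t):=1+\|\Delta k\|_{L^2}+\|\nab\Ric\|_{L^2}.
$$
Applying \eqref{B} to $k$, and using \eqref{L2} and \eqref{S}, we find
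$$
\|\pi\|_{H^2}\les\|\Delta k\|_{L^2}+\Lambda\les Y+\|\pi\|_{H^2}^{3/4}.
$$
Young's inequality absorbs the last term. Since $\|\Psi\|_{L^2}\les1$, we conclude
that
\begin{equation}\label{Y}
\|\pi\|_{H^2}+\|\Psi\|_{H^1}\les Y,\qquad
\|\Psi\|_{L^3}\le\|\Psi\|_{L^2}^{1/2}\|\Psi\|_{L^6}^{1/2}\les Y^{1/2}.
\end{equation}
Thus it is enough to bound $Y$. We write $\Err$ for any tensor whose $L^2$ norm is
$\les\Lambda Y$, and we write $\equiv$ between two functions of $t$ whose
difference is $\les\Lambda Y^2$ in absolute value.

\begin{lemma}\label{err}
The tensors
\begin{equation}\label{list}
\pi*\nab\Psi,\qquad \pi*\pi*\Psi,\qquad \nab\pi*\nab\pi,\qquad \nab^2n*\Ric
\end{equation}
are of type $\Err$, and so are their products with $n$. The tensors $\nab G$ and
$\Delta\nab^2n$ are also of type $\Err$. Moreover,
\begin{equation}\label{int}
\int|\Err|\,|\nab\Psi|\equiv0,\qquad \int|\pi|\,|\Psi|^3\equiv0 .
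\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, the $L^2$ norms of the tensors \eqref{list} are bounded
respectively by
$$
\Lambda\|\nab\Psi\|_{L^2},\qquad \Lambda\|\pi\|_{L^6}\|\Psi\|_{L^3},\qquad
\Lambda\|\nab^2\pi\|_{L^2},\qquad \|\nab^2n\|_{L^6}\|\Ric\|_{L^3},
$$
where the third bound is \eqref{GN}. Each of these is $\les\Lambda Y$ by
\eqref{S}, \eqref{L2} and \eqref{Y}. Differentiating \eqref{G} produces only terms
from the list \eqref{list}, some with a factor $n$. By \eqref{dn} and
\eqref{comm},
$$
\Delta\nab^2n=\nab G+\nab n*\nab\Ric+\nab^2n*\Ric=\Err .
$$
Finally, \eqref{int} is immediate from \eqref{Y}.
\end{proof}

The product $\nab k*\Ric$ is missing from \eqref{list}. We have to keep track of
it exactly.

\begin{lemma}\label{diff}
We have
\begin{align}
\p_t\Delta k&=n\Delta\Ric+\Err,\label{d1}\\
\p_t\nab_aR_{ij}&=n\nab_a\Delta k_{ij}+n\left(B_{aij}+B_{aji}\right)
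+2n\langle\nab_ak,\Ric\rangle g_{ij}+\Err,\label{d2}
\end{align}
where $B_{aij}:=\left(-2\nab_ak_{ib}+\nab_ik_{ab}-\nab_bk_{ai}\right)R_{bj}$.
\end{lemma}

\begin{proof}
Since $\Delta k=\dv\nab k$, equation \eqref{s1} gives
\begin{align*}
\p_t\Delta k&=\dv(\p_t\nab k)+nk*\nab^2k+\nab(nk)*\nab k\\
&=n\Delta\Ric+\nab n*\nab\Ric-\Delta\nab^2n+\dv G+\Err ,
\end{align*}
and \eqref{d1} follows from Lemma \ref{err}. For \eqref{d2} we start from
$$
\p_t\nab_aR_{ij}=\nab_a\left(n\Delta k_{ij}+Z_{ij}\right)
-\dot\Gamma^b_{ai}R_{bj}-\dot\Gamma^b_{aj}R_{bi}.
$$
Clearly $\nab_a(n\Delta k)=n\nab_a\Delta k+\Err$. In \eqref{Z}, the gradient of
the second line is $\pi*\nab^2\pi+\nab\pi*\nab\pi$. In the first line, a
derivative falling on $n$ or on $\Ric$ gives $\Err$. Also $\nab t=0$, and
$R\,\nab k=k*k*\nab k=\Err$. What remains is
$$
\nab_aZ_{ij}=n\left(-3\nab_ak_{ib}R_{bj}-3\nab_ak_{jb}R_{bi}
+2\langle\nab_ak,\Ric\rangle g_{ij}\right)+\Err .
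$$
By \eqref{Gam},
$$
-\dot\Gamma^b_{ai}R_{bj}
=n\left(\nab_ak_{ib}+\nab_ik_{ab}-\nab_bk_{ai}\right)R_{bj}+\Err ,
$$
and likewise with $i$ and $j$ exchanged. Summing gives \eqref{d2}.
\end{proof}

\subsection{\bf Main estimate}

\begin{proposition}\label{dE}
The energy \eqref{E} satisfies $\left|\frac{d}{dt}\E\right|\les\Lambda Y^2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{energy} to $V=\nab\Ric$ and $W=\Delta k$, with the sources given
by Lemma \ref{diff}. The term containing $g_{ij}$ in \eqref{d2} contributes
$2\int n\langle\nab_ak,\Ric\rangle\nab_aR$. This is $\equiv0$ by \eqref{int},
because $\nab R=k*\nab k$. Therefore
\begin{equation}\label{IJ}
\frac12\frac{d}{dt}\int\left(|\Delta k|^2+|\nab\Ric|^2\right)
\equiv2\int nB_{aij}\nab_aR_{ij}=-4I+2J,
\end{equation}
where
$$
I:=\int n\,\nab_ak_{ib}\,R_{bj}\nab_aR_{ij},\qquad
J:=\int n\left(\nab_ik_{ab}-\nab_bk_{ai}\right)R_{bj}\nab_aR_{ij}.
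$$

$\bullet$ {\it The integral $J$.} Both of its terms have the form
$\int n\nab_ck_{ad}R_{pq}\nab_aR_{rs}$, with the indices $c,d,p,q,r,s$ contracted
in pairs. We integrate $\nab_c$ by parts, commute it with $\nab_a$, and integrate
$\nab_a$ by parts:
\begin{align*}
\int n\nab_ck_{ad}\,R_{pq}\nab_aR_{rs}
&\equiv-\int nk_{ad}\,R_{pq}\nab_c\nab_aR_{rs}\\
&\equiv-\int nk_{ad}\,R_{pq}\nab_a\nab_cR_{rs}
\equiv\int n\nab_ak_{ad}\,R_{pq}\nab_cR_{rs}.
\end{align*}
The first and third steps discard integrals of $nk*\nab\Ric*\nab\Ric$ and of
$\nab n*k*\Ric*\nab\Ric$. The second discards an integral of
$nk*\Ric*\Ric*\Ric$. All of these are covered by \eqref{int}. The final integral
vanishes because $\dv k=0$. Hence $J\equiv0$.

$\bullet$ {\it The integral $I$.} Let $(\Ric^2)_{ib}=R_{ij}R_{bj}$. Using the
symmetry of $k$, an integration by parts, and then \eqref{s2}, we get
\begin{align*}
2I=\int n\langle\nab k,\nab(\Ric^2)\rangle
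&\equiv-\int\langle n\Delta k,\Ric^2\rangle\\
&\equiv-\int\langle\p_t\Ric,\Ric^2\rangle
\equiv-\frac13\frac{d}{dt}\int\Tr(\Ric^3).
\end{align*}
The discarded integrands are, in order, $\nab n*\nab k*\Ric*\Ric$, then
$\langle Z,\Ric^2\rangle$, and then $nk*\Ric*\Ric*\Ric$, which comes from the time
derivatives of $g^{-1}$ and the volume form. Each is $\les|\pi||\Psi|^3$, so
\eqref{int} applies.

The right side of \eqref{IJ} is thus $\equiv\frac23\frac{d}{dt}\int\Tr(\Ric^3)$.
This says that $\frac{d}{dt}\E\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By \eqref{Y} we have $\left|\int\Tr(\Ric^3)\right|\les Y^{3/2}$. So, by Young's
inequality, there is a constant $C_0$ such that
$$
Y^2\les\E+C_0\les Y^2 .
$$
Proposition \ref{dE} now gives $\frac{d}{dt}(\E+C_0)\les\Lambda(\E+C_0)$. By
\eqref{Lam} and Gronwall's inequality $Y\les1$, and \eqref{Y} finishes the proof.
\end{proof}

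\section{\bf Proof of the main theorem}\label{fin}

\subsection{\bf Higher derivatives}

Since $Y\les1$, \eqref{Y} and \eqref{S} give $\Lambda\les1$. Also, \eqref{B},
\eqref{L2}, \eqref{S} and Young's inequality give
\begin{equation}\label{H2}
\|F\|_{H^2}\les\|\Delta F\|_{L^2}+\|F\|_{H^1}
\end{equation}
for every tensor $F$. From this point on, each estimate is linear in the highest
order norm.

\begin{proposition}\label{high}
For every $m\ge1$,
$$
\|k\|_{H^{m+1}}+\|\Ric\|_{H^m}+\|n\|_{H^{m+3}}\les1 .
$$
\end{proposition}

\begin{proof}
For $m=1$, the bounds on $k$ and $\Ric$ are Theorem \ref{key}. The bound on $n$
follows from \eqref{H2} with $F=\nab^2n$, by \eqref{L2} and
$\Delta\nab^2n=\Err$.

Let $m\ge2$ and assume the claim for $m-1$. Then $n$, $\nab n$, $\nab^2n$ and $k$
are bounded in $H^m$, and $U$ is bounded in $H^{m-1}$. Put
$X:=1+\|\nab^mU\|_{L^2}$, so that $\|U\|_{H^m}\les X$. Each term of $G$ and of $Z$
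contains at most one factor $U$. Hence Lemma \ref{prod} gives
$$
\|G\|_{H^m}+\|Z\|_{H^m}\les X .
$$
By \eqref{dn} and \eqref{comm},
$$
\Delta\nab^{m+1}n=\nab^mG+\sum_{i+j=m}\nab^i\Ric*\nab^j\nab n .
$$
The right side has $L^2$ norm $\les X$ by Lemma \ref{prod}. So \eqref{H2} with
$F=\nab^{m+1}n$ yields
\begin{equation}\label{nm}
\|n\|_{H^{m+3}}\les X .
\end{equation}

Now apply $\nab^m$ to \eqref{s1} and \eqref{s2}, and use \eqref{comm}. The tensors
$V=\nab^m\nab k$ and $W=\nab^m\Ric$ satisfy the hypothesis of Lemma \ref{energy},
the extra index of $V$ being that of the innermost derivative. The sources consist
of $\nab^{m+3}n$, $\nab^mG$, $\nab^mZ$ and sums of the form
$$
\sum_{i+j=m}\left(\nab^i(nk)+\nab^i\nab n\right)*\nab^jU,
\qquad n\sum_{i+j=m-1}\nab^i\Ric*\nab^jU .
$$
By Lemma \ref{prod}, with $l=m$ for the first sum and $l=m-1$ for the second, all
sources have $L^2$ norm $\les X$. Therefore
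$$
\frac{d}{dt}\|\nab^mU\|_{L^2}^2\les1+\|\nab^mU\|_{L^2}^2 .
$$
Gronwall's inequality gives $X\les1$, and \eqref{nm} completes the induction.
\end{proof}

\subsection{\bf Continuation beyond $t_*$}

We use the local existence theorem of Choquet-Bruhat \cite{CB} in the following
form (see \cite[Chapter 14]{Rin}): {\it if a smooth Riemannian metric $g$ and a
smooth symmetric $2$-tensor $k$ on a closed $3$-manifold satisfy
$R-|k|^2+(\Tr k)^2=0$ and $\dv k=\nab\Tr k$, then they are the induced metric and
the second fundamental form of a Cauchy surface in a smooth vacuum space-time.}

The remaining steps are standard. The first follows Hamilton's argument for the
Ricci flow \cite{Ham}, and the second is the usual local construction of CMC
foliations, see \cite{MT}.

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. The solution is smooth up to $t=t_*$.} By Proposition \ref{high} and
\eqref{S}, the covariant derivatives of any order of $k$, $\Ric$ and $n$ are
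bounded on $\M_*$. The tensor $A:=\Gamma(t)-\Gamma(t_0)$ satisfies
$$
\p_t\nab^mA=\nab^m\dot\Gamma+\sum_{i+j=m,\ j<m}\nab^i(nk)*\nab^jA .
$$
Integrating in $t$ and using \eqref{equiv}, we see by induction on $m$ that each
$\nab^mA$ is bounded. The connection of $g(t_0)$ acts by $F\mapsto\nab F+A*F$.
Hence the right sides of \eqref{dtg} and \eqref{dtk} are bounded in every
$C^m(\Sigma)$ norm defined by the fixed metric $g(t_0)$. It follows that $(g,k)$
extends continuously to $[t_0,t_*]$ with values in $C^\infty(\Sigma)$. By
\eqref{equiv}, $g(t_*)$ is Riemannian, and \eqref{con} holds at $t_*$.

For $t\in[t_0,t_*]$ we have $|k|^2\ge t_*^2/3>0$. So $L_t:=-\Delta+|k|^2$ is an
isomorphism $C^{m+2,\alpha}\to C^{m,\alpha}$ for all $m\ge0$ and $0<\alpha<1$.
Thus $n=L_t^{-1}1$ extends to $t_*$, and $n(t_*)>0$ by the maximum principle. If
$(g,k)$ is $C^j$ in $t$ with values in $C^\infty(\Sigma)$, then so is $n$, and
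then $(g,k)$ is $C^{j+1}$ by \eqref{dtg} and \eqref{dtk}. Therefore $(g,k,n)$ is
smooth on $[t_0,t_*]\times\Sigma$.

{\it Step 2. A CMC foliation starting from $t_*$.} By the local existence theorem,
$(\Sigma,g(t_*),k(t_*))$ lies in a smooth vacuum space-time. For small
$f\in C^{2,\alpha}(\Sigma)$, let $\mathcal{H}(f)\in C^{0,\alpha}(\Sigma)$ be the
mean curvature of the graph $\{\exp_x(f(x)\bT):x\in\Sigma\}$. The map
$\mathcal{H}$ is smooth and $\mathcal{H}(0)=t_*$. In vacuum, its derivative at $0$
is the isomorphism $L_{t_*}$. The inverse function theorem gives functions $f_t$,
for $t$ near $t_*$, with $f_{t_*}=0$ and $\mathcal{H}(f_t)=t$. By elliptic
regularity they are smooth in $(t,x)$. Since
$$
\p_tf_t\big|_{t=t_*}=L_{t_*}^{-1}1>0,
$$
their graphs foliate a neighborhood of $\Sigma$. Following the normals of this
foliation, we obtain a smooth solution $(g',k',n')$ of
\eqref{dtg}--\eqref{lapse} on $[t_*,t_*+\epsilon)\times\Sigma$ with
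$(g',k')=(g,k)$ at $t_*$.

{\it Step 3. Gluing.} Differentiating \eqref{lapse} $j$ times in $t$ and inverting
$L_{t_*}$, we see that $\p_t^jn$ at $t_*$ is determined by the derivatives
$\p_t^i(g,k)$ with $i\le j$. These in turn determine $\p_t^{j+1}(g,k)$ through
\eqref{dtg} and \eqref{dtk}. By induction, $(g,k,n)$ and $(g',k',n')$ agree to
infinite order at $t_*$. Together they define a smooth metric $-n^2dt^2+g$ on
$[t_0,t_*+\epsilon)\times\Sigma$. It is vacuum and has $\Tr k=t$, since this is
true on both sides of $t_*$. Finally, $\Sigma$ is compact and causal curves
satisfy $|dx/dt|_g\le n$, so every $\Sigma_t$ is a Cauchy surface.
\end{proof}

\end{document}
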